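\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Splitting Quasi-Isometry Degrees of Recursive Infinite Strings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computability}
\keywords{Quasi-isometry, recursion theory, infinite strings, computable dimension}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far recursive quasi-isometric reducibility between infinite strings can depart from unrestricted quasi-isometric reducibility. Celine, Gao, Jain, Lou, Stephan and Wu (2024) found two recursive strings, one strictly below the other, for which no reduction is recursive. We first describe, for all uniformly recursive families of strings, which oracles can compute which reductions. In particular, any $\Sigma^0_3$ preorder contained in a $\Sigma^0_2$ preorder can be realised, together with the latter, as recursive and unrestricted reducibility on one family. The main result is that for every positive integer $q$, the recursive strings of some quasi-isometry degree fall into exactly $q$ classes under recursive equivalence. Moreover, the oracles computing a reduction between two different classes are exactly those of PA degree, which is the greatest possible difficulty.
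\end{abstract}

\section{Introduction}

A quasi-isometry is a map between metric spaces that distorts distances by at most a multiplicative and an additive constant and whose image comes close to every point. Khoussainov and Takisaka \cite{KT17,KT22} brought this notion from geometric group theory to infinite strings. They regard a string as a colouring of the positive integers and write $\alpha\leq_{qi}\beta$ if some quasi-isometry from $\alpha$ to $\beta$ preserves colours. They proved that this relation is $\Sigma^0_2$-complete on recursive strings and that the halting problem computes a reduction whenever one exists. They asked whether the reduction can always be chosen recursive.

Celine, Gao, Jain, Lou, Stephan and Wu \cite{CGJLSW} wrote $\alpha\leq_{mqi}\beta$ for the existence of a recursive reduction and gave a negative answer, which first appeared in Lou's thesis \cite{Lou19}. Their main theorem provides recursive strings with $\alpha\leq_{qi}\beta$ and $\alpha\not\leq_{mqi}\beta$. In their example $\alpha$ lies strictly below $\beta$, so the two strings have different large-scale geometries. The theorem therefore does not say whether recursive strings with the \emph{same} geometry must be recursively equivalent, or how many recursive equivalence classes one geometry can have. To our knowledge it is the strongest separation known so far.

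We first settle which patterns of reductions occur. Theorem~\ref{thm:universal} describes the relations ``$X$ computes a reduction from $\alpha_i$ to $\alpha_j$'' for all uniformly recursive sequences of strings and all oracles $X$ at once. For a single pair, the two directions can be given the difficulties of any two $\Pi^0_1$ classes, independently, and nothing else occurs (Corollary~\ref{cor:spectra}). For a sequence, the only constraints on $\leq_{mqi}$ and $\leq_{qi}$ are that they are preorders, that the first is contained in the second, and that they are $\Sigma^0_3$ and $\Sigma^0_2$ respectively (Corollary~\ref{cor:preorders}). Hence one qi-degree can contain infinitely many recursive mqi-degrees, and even a copy of every countable partial order.

The number of recursive mqi-degrees in a qi-degree is an analogue of the computable dimension of a structure. Goncharov constructed structures of every finite dimension \cite{Gon80}. He also proved that the dimension is infinite as soon as two recursive copies are $\Delta^0_2$-isomorphic without being recursively isomorphic \cite{Gon82}. Reductions between recursive strings can always be chosen $\Delta^0_2$, so one would expect the number to be either $1$ or infinite. Our main result, Theorem~\ref{thm:main}, shows that this is false: \emph{every} positive integer occurs. In the examples, a reduction between two different mqi-degrees requires an oracle of PA degree. This is optimal, because such an oracle computes a reduction between any recursive strings that admit one.

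The construction builds on several ideas of \cite{CGJLSW}. These are the use of blocks with long runs, of rapidly growing segments, and of the \emph{lead} of a reduction, which is repeatedly multiplied, adjusted by a digit and tested against a tree. The proof in \cite{CGJLSW} already translates between paths of a tree and reductions in one direction. Our multiplication and branching mechanism is different: block lengths change only gradually, so that leads of both signs are possible and infinitely many strings can be treated together. Our tests record distances from a base point, as in the Fr\'echet--Kuratowski embedding of a metric space. For the main theorem we replace paths by flows modulo $q$, and we use the immunity of separating classes, shown by Cenzer, Kihara, Weber and Wu \cite{CKWW}.

\section{Notation}

We follow \cite{Odi89} for recursion theory. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. An infinite string is a function from $\N$ to a finite alphabet. All strings constructed below are binary.

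Finite binary strings are called \emph{nodes}, and a \emph{tree} is a prefix-closed set of nodes, possibly finite. A \emph{path} is always infinite. If $\tau$ is a node or a path, then $\chi_\tau(\sigma)$ is $1$ when $\sigma$ is a prefix of $\tau$ and $0$ otherwise. We list the nodes in length-lexicographic order as $\sigma_1,\sigma_2,\ldots$\,. Those of length at most $m$ are then the first $n(m)=2^{m+1}-1$ nodes.

Let $\Psi_e$ be the $e$-th partial recursive function. An oracle has \emph{PA degree} iff it computes a function $Z:\N\to\{0,1\}$ with $Z(e)\neq\Psi_e(e)$ whenever $\Psi_e(e)$ is defined. No such $Z$ is recursive, and an oracle of PA degree computes a path of every infinite recursive tree \cite{JS72,Odi89}.

\section{Quasi-Isometries and Alignments}

We use the following form of the definition. By \cite[Proposition 3]{CGJLSW}, it is equivalent to that of \cite{KT17}.

\begin{definition}[\cite{CGJLSW}]\label{def:qi}
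Let $C\in\N$. A \emph{$C$-quasi-isometry} from $\alpha$ to $\beta$ is a function $f:\N\to\N$ with $\beta(f(x))=\alpha(x)$ for all $x$, such that
\begin{enumerate}[(a)]
\item $f(1)\leq C$ and $|f(x+1)-f(x)|\leq C$ for all $x$;
\item $f(x)<f(y)$ whenever $x+C<y$.
\end{enumerate}
A \emph{reduction} is a $C$-quasi-isometry for some $C$. We write $\alpha\leq_{qi}\beta$, $\alpha\leq_{mqi}\beta$ or $\alpha\leq^X\beta$ if there is a reduction that is arbitrary, recursive or $X$-recursive, respectively.
\end{definition}

These relations are preorders. The classes of the equivalence relations $\equiv_{qi}$ and $\equiv_{mqi}$ induced by the first two are the \emph{qi-degrees} and the \emph{mqi-degrees}. If an mqi-degree contains a recursive string, then all its members are recursive, and we call the degree \emph{recursive}.

For recursive $\alpha$ and $\beta$, the $C$-quasi-isometries form a $\Pi^0_1$ class of functions with $f(x)\leq Cx$. They can therefore be coded, uniformly and without changing Turing degrees, as the paths of a recursive tree $T(\alpha,\beta,C)$. In particular, $\alpha\leq_{qi}\beta$ implies $\alpha\leq^X\beta$ for every $X$ of PA degree.

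It is convenient to replace reductions by increasing maps of the half-line, which are similar to the componentwise reductions of \cite{KT17}. We identify position $x$ with the interval $[x-1,x]$ and give all its points the colour $\alpha(x)$. An integer point may thus have two colours.

\begin{definition}[Alignments]
A \emph{$C$-alignment} from $\alpha$ to $\beta$ is a piecewise linear map $\varphi$, defined on $[0,\infty)$ or on $[0,L]$ for a rational $L$, such that
\begin{enumerate}[(a)]
\item $\varphi(0)=0$ and $(y-x)/C\leq\varphi(y)-\varphi(x)\leq C(y-x)$ whenever $x<y$;
\item if $x$ has colour $a$ in $\alpha$, then $\varphi(x)$ is within distance $C$ of a point of colour $a$ in $\beta$.
\end{enumerate}
The breakpoints must have rational coordinates and be finite in number on bounded intervals. The alignment is \emph{total} if its domain is $[0,\infty)$.
\end{definition}

Alignments are given by their lists of breakpoints. For recursive strings, it is decidable whether a finite list describes a $C$-alignment. If $\varphi$ and $\psi$ are $C$-alignments from $\alpha$ to $\beta$ and from $\beta$ to $\gamma$, and $\varphi(x)+C$ is always in the domain of $\psi$, then $\psi\varphi$ is a $2C^2$-alignment from $\alpha$ to $\gamma$.

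\begin{lemma}\label{lem:align}
Let $\alpha$ and $\beta$ be recursive.
\begin{enumerate}[(a)]
\item If $\alpha\leq^X\beta$, then there is an $X$-recursive total alignment from $\alpha$ to $\beta$.
\item Let $\varphi_1,\varphi_2,\ldots$ be uniformly $X$-recursive $C$-alignments from $\alpha$ to $\beta$, and let $0=x_0<x_1<\cdots$ be an $X$-recursive sequence of rationals with $x_{k+1}-x_k\to\infty$. Suppose that $\varphi_k$ is defined on $[0,x_k]$ and $|\varphi_k(x_k)-\varphi_{k+1}(x_k)|\leq C$ for all $k\geq1$. Then $\alpha\leq^X\beta$.
\end{enumerate}
In particular, $\alpha\leq^X\beta$ iff there is an $X$-recursive total alignment from $\alpha$ to $\beta$.
\end{lemma}

\begin{proof}
(a) Let $f$ be a $C$-quasi-isometry. Put $\varphi(0)=0$, let $\varphi$ agree with $f$ on the positive multiples of $C+1$, and interpolate linearly. The slopes lie in $[1/(C+1),C]$, and $\varphi$ maps $[x-1,x]$ to within $2C(C+1)$ of $f(x)$. So $\varphi$ is an alignment.

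(b) Put $\Phi=\varphi_k$ on $(x_{k-1},x_k]$. Let $x<y$, and let $\nu$ be the number of points $x_k$ in $[x,y)$. Then
\[
(y-x)/C-C\nu\leq\Phi(y)-\Phi(x)\leq C(y-x)+C\nu .
\]
Since the gaps tend to infinity, $\nu\leq(y-x)/(2C^2)+O(1)$. For $x\in\N$, let $f(x)$ be the least position of $\beta$ that has colour $\alpha(x)$ and is within $C+1$ of $\Phi(x)$. Then $f$ is $X$-recursive and satisfies Definition~\ref{def:qi} for a large enough constant.
\end{proof}

\section{Recursive Quasi-Isometric Reductions}

We first construct strings whose reductions correspond to certain sequences of integers. The two subsequent subsections apply this construction with different parameters.

\subsection{Coding Sequences of Integers}

Put $Q_s=3\cdot5\cdots(2s+1)$. For an integer-valued function $d$ on nodes, define
\[
\val_0(d)=0,\qquad \val_s(d)=(2s+1)\val_{s-1}(d)+d(\sigma_s).
\]
Each $\val_s$ is additive, and $|d|\leq c$ implies $|\val_s(d)|\leq cQ_s$.

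\begin{definition}[Cost Systems]
A \emph{cost system} assigns a value $\rho_s(i,j,\ell)\in\N_0\cup\{\infty\}$ to all $s,i,j\in\N$ and $\ell\in\Z$ so that
\begin{description}
\item[(C1)] the predicate $\rho_s(i,j,\ell)\leq c$ is recursive;
\item[(C2)] $\rho_s(i,i,0)=0$ and $\rho_s(i,k,\ell+\ell')\leq\rho_s(i,j,\ell)+\rho_s(j,k,\ell')$;
\item[(C3)] $\rho_s(i,j,\ell)\leq c$ implies $|\ell|\leq cQ_s$.
\end{description}
Let $c\in\N$ and $c\leq n\leq\infty$. A sequence of integers $(\ell_s)_{c\leq s\leq n}$ is \emph{$c$-admissible from $i$ to $j$} if $\rho_s(i,j,\ell_s)\leq c$ for all its terms and its \emph{digits}
\[
D(\sigma_s)=\ell_s-(2s+1)\ell_{s-1}\qquad(c<s\leq n)
\]
have absolute value at most $c$. It is \emph{admissible} if it is $c$-admissible for some $c$.
\end{definition}

\begin{lemma}\label{lem:digits}
Let $(\ell_s)$ be $c$-admissible with digits $D$. If $|d|\leq c$ and $\val_s(d)=\ell_s$ for some $s$, then $d(\sigma_t)=D(\sigma_t)$ for $c<t\leq s$.
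\end{lemma}

\begin{proof}
Use downward induction on $t$. If $t>c$ and $\val_t(d)=\ell_t$, then $d(\sigma_t)$ and $D(\sigma_t)$ are congruent modulo $2t+1$ and lie in $[-c,c]$. So they are equal, and $\val_{t-1}(d)=\ell_{t-1}$.
\end{proof}

Fix a cost system. We now define strings $\alpha_1,\alpha_2,\ldots$\,.

\subparagraph{Blocks.}
For $0\leq w\leq h$, the \emph{block} of \emph{height} $h$ and \emph{weight} $w$ is
\[
0^{2^h}\,1^{2^h}\,(01)^{2^w}.
\]
Its three parts are its \emph{$0$-run}, its \emph{$1$-run} and its \emph{mark}. Its \emph{centre} is the point between the two runs. Every $\alpha_i$ is a concatenation of blocks. The sequence of heights is the same for all $i$, so only the weights depend on $i$.

\subparagraph{Segments.}
The blocks are grouped into \emph{cells}, the cells into \emph{segments} and the segments into \emph{stages} $1,2,\ldots$\,. Stage $n$ consists of the segments
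\[
U_{n,0},\ldots,U_{n,n},\quad V_{n,1},\ldots,V_{n,n},\quad W_{n,1},\ldots,W_{n,n},
\]
in this order. All cells of a segment have the same sequence of heights, namely
\begin{align*}
U_{n,t}:&\quad(0,1,\ldots,t-1,\ n,\ t-1,\ldots,1,0),\\
V_{n,t}:&\quad\big(\max(t,n-|x|)\big)_{x=-n}^{n},\\
W_{n,b}:&\quad(n).
\end{align*}
For example, the cells of $U_{3,0},\ldots,U_{3,3},V_{3,1},V_{3,2},V_{3,3}$ have heights
\[
3,\quad 030,\quad 01310,\quad 0123210,\quad 1123211,\quad 2223222,\quad 3333333.
\]
The central block of a cell has height $n$ and is called its \emph{peak}.

Consider a segment of stage $n$. Let $E$ be the total length of all earlier segments, not counting marks, and put $r=n(E+Q_n)$. The segment has $(n+3)r$ cells. Its \emph{middle} consists of the cells numbered $r$ to $3r$. The cell numbered $2r$ is its \emph{anchor cell}, and the peak of that cell is its \emph{anchor}. A block has \emph{offset} $k\in\Z$ from an anchor if it comes $k$ blocks after it.

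\subparagraph{Weights.}
In $\alpha_i$, the block of $W_{n,b}$ at offset $k$ from the anchor has weight
\begin{equation}\label{eq:weight}
\max\big(0,\ \lfloor n/2\rfloor-\rho_n(b,i,k)\big).
\end{equation}
All other blocks have weight $0$. By (C1), the strings $\alpha_i$ are uniformly recursive.

\subparagraph{Leads.}
Let $p^i_s(k)$ be the centre of the block of $\alpha_i$ at offset $k$ from the anchor of $U_{s+1,0}$. For $|k|\leq2sQ_s$ this block lies in the middle of $U_{s+1,0}$. Let $\varphi$ be an alignment from $\alpha_i$ to $\alpha_j$. Its \emph{lead after stage $s$} is the integer $\ell$ such that $\varphi(p^i_s(0))$ lies in the block with centre $p^j_s(\ell)$. At a boundary we take the later block.

Informally, the segments $U_{n,t}$ turn one block into $2n+1$ blocks and so multiply the lead by $2n+1$. Low blocks can be skipped, which adds a digit. The segments $V_{n,t}$ then raise the low blocks and so fix the digit, and the segments $W_{n,b}$ test the new lead. The next three lemmas make this precise. Segments of different strings are identified by their names.

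\begin{lemma}\label{lem:local}
Let $\varphi$ be a $C$-alignment from $\alpha_i$ to $\alpha_j$, defined on a segment of a stage $n\geq8C$. Then $\varphi$ maps this segment into the union of itself and its two neighbours, and maps its middle into its interior.
\end{lemma}

\begin{proof}
Let $\kappa\geq2$ be the length of one of its cells without marks. Let $E^-,E,E',E''$ be the values of $E$ for the preceding segment, the given one and the next two. Then $E'=E+(n+3)r\kappa$, $E\geq(n-1)E^-$ and $E''\geq nE'$. Marks at most double the length of a block. So in every string the segment begins in $[E,2E]$ and ends in $[E',2E']$. Its image lies in $[E/C,2CE']\subseteq(2E^-,E'')$, which gives the first assertion. Its middle lies in $[r,8r\kappa]$, so the image of the middle lies in $[r/C,8Cr\kappa]\subseteq(2E,E')$.
\end{proof}

\begin{lemma}[Realisation Lemma]\label{lem:real}
For each $c$ there is a $C$ with the following property. From $i$, $j$ and a $c$-admissible sequence $(\ell_s)_{c\leq s\leq n}$ from $i$ to $j$, one can compute a $C$-alignment $\varphi$ from $\alpha_i$ to $\alpha_j$ such that
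\[
\varphi(p^i_s(k))=p^j_s(k+\ell_s)\qquad(c\leq s\leq n,\ |k|\leq sQ_s).
\]
If $n=\infty$, then $\varphi$ is total.
\end{lemma}

\begin{proof}
We first pair blocks of $\alpha_i$ with blocks of $\alpha_j$ in an order-preserving way. Number the cells consecutively, and likewise the blocks. For stage $s$ there are two rules.
\begin{description}
\item[Rule 1.] From the anchor of $U_{s,0}$ up to, but excluding, the anchor cell of $U_{s,s}$, match cell $x$ with cell $x+\ell_{s-1}$. Pair their peaks, and pair the blocks at equal offsets from the peaks.
\item[Rule 2.] From the anchor cell of $U_{s,s}$ up to the anchor of $U_{s+1,0}$, pair block $x$ with block $x+\ell_s$.
\end{description}
In $U_{s+1,0}$ cells are single blocks, so Rule 2 for stage $s$ agrees there with Rule 1 for stage $s+1$. We start with Rule 2 for stage $c$ at the block with centre $p^i_c(-cQ_c)$. If $n$ is finite, we continue Rule 2 for stage $n$ up to the block with centre $p^i_n(nQ_n)$ and stop.

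By (C3), $|\ell_{s-1}|$ and $|\ell_s|$ are at most $sQ_s$ for $s>c$. This is at most the parameter $r$ of any segment involved. Hence paired blocks lie in the same or neighbouring segments, and the partners of anchors lie in the same segment.

Under Rule 1, paired heights differ by at most $1$. The only unpaired blocks are the two end blocks of the longer of two matched cells, and these have height $0$.

Write $\ell_s=(2s+1)\ell_{s-1}+d$, where $|d|\leq c<s$. At the change from Rule 1 to Rule 2, we leave unpaired the first $|d|$ blocks of one cell of $U_{s,s}$. This cell is in $\alpha_j$ if $d>0$ and in $\alpha_i$ if $d<0$. These blocks have height less than $c$.

From $U_{s,s}$ to $U_{s+1,0}$, the height of block $x$ has the form $\max(t,\eta(x))$. Here $\eta$ has period $2s+1$ and satisfies $|\eta(x+1)-\eta(x)|\leq1$, while $t$ is constant on segments and changes by at most $1$ between neighbouring segments. So under Rule 2, paired heights differ by at most $\max(1,|d|)\leq c$.

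A block of positive weight $w$ lies in some $W_{s,b}$, at an offset $k$ with $|k|\leq sQ_s/2$ by (C3). Its partner lies in the same segment at offset $k+\ell_s$. By (C2), $\rho_s(b,j,k+\ell_s)\leq\rho_s(b,i,k)+c$, so the partner has weight at least $w-c$.

Now let $B$ and $B'$ be partners with weights $w$ and $w'$. Extend each of the two marks by the unpaired blocks that directly follow it. There are at most $c+1$ of these, all of height less than $c$. Define $\varphi$ on $B$ and its extension by three linear pieces:
\begin{itemize}
\item the $0$-run of $B$ goes onto the $0$-run of $B'$;
\item the extended mark of $B$ goes onto the last $2^{\min(w,w')+1}$ symbols of the mark of $B'$ together with its extension;
\item the $1$-run of $B$ goes onto what lies between these two images.
\end{itemize}
The heights differ by at most $c$, and $w-c\leq\min(w,w')\leq w$. So all slopes and their inverses are bounded in terms of $c$. The colour condition holds because both colours occur at bounded gaps in an extended mark.

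Finally, map the part before the first paired block linearly onto the corresponding part of $\alpha_j$. Both parts have length bounded in terms of $c$ and begin with $0011$. The resulting map is the required alignment, since it sends centres to the centres of their partners.
\end{proof}

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
For all $C$ and $i$, every sufficiently large $c$ has the following property. Let $c\leq n\leq\infty$, and let $\varphi$ be a $C$-alignment from $\alpha_i$ to some $\alpha_j$ that is defined on the first $n+1$ stages. Then its leads $(\ell_s)_{c\leq s\leq n}$ are $c$-admissible from $i$ to $j$, and
\[
|\varphi(p^i_s(k))-p^j_s(k+\ell_s)|\leq c\qquad(c\leq s\leq n,\ |k|\leq sQ_s).
\]
\end{lemma}

\begin{proof}
We consider only stages beyond a threshold depending on $C$ and $i$. We never look past the fifth segment of stage $n+1$, so by Lemma~\ref{lem:local} all points considered lie in the domain or range of $\varphi$, as appropriate.

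Fix $H$ with $2^H\geq10C$, and call a block \emph{large} if its height is at least $H$. The \emph{core} of a run of a large block is the run with length $C+1$ removed at each end. No point of the opposite colour is mapped into a core.

\begin{claim}\label{clm:pair}
There are a constant $K$, depending only on $C$, and an order-preserving partial pairing of the blocks of $\alpha_i$ with those of $\alpha_j$ such that:
\begin{enumerate}[(a)]
\item every block of height at least $K$, in either string, has a partner;
\item the heights of partners differ by at most $K$;
\item if $B$ in $\alpha_i$ has partner $B'$, then $B'$ is large and $\varphi$ maps the centre of $B$ to within $C+1$ of the centre of $B'$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $B'$ be a large block of $\alpha_j$ with height $h'$ and centre $z'$. The preimage of the core of its $0$-run has length at least $2^{h'}/(2C)>1$ and contains no point of colour $1$. It therefore lies in the $0$-run of a block $B$, whose height $h$ satisfies $2^h\geq2^{h'}/(2C)$. Pair $B$ with $B'$. The point $\varphi^{-1}(z'-C-1)$ lies in the $0$-run of $B$, whereas $\varphi^{-1}(z'+C+1)$ does not have colour $0$. So the centre of $B$ lies between these points. This proves (c) and shows that the pairing is one-one and order-preserving.

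Conversely, let $B$ be a block of $\alpha_i$ of height $h$, and let $J$ be the image of its $0$-run. Then $J$ has length at least $2^h/C$. It lies between the cores of the $1$-runs of two successive large blocks $A'$ and $B'$. There are at most $2H$ blocks between $A'$ and $B'$, each of height less than $H$. So, apart from a length bounded in terms of $C$, the interval $J$ is covered by the mark of $A'$ and the core of the $0$-run of $B'$.

The mark of $A'$ has length $2$ unless $A'$ lies in some $W_{s,b}$. If it does and $J$ meets its mark, then by Lemma~\ref{lem:local} the block $B$ lies in $W_{s,b}$ or a neighbouring segment, and so $h\geq s$. In all cases the mark covers a length of at most $2^{h/2+1}$ of $J$. Thus, once $h$ exceeds a constant depending on $C$, the core of the $0$-run of $B'$ covers a length of at least $2^h/(2C)$ of $J$. Then $B$ is the partner of $B'$, and $2^{h'}\geq2^h/(2C)$. This gives (a) and (b) for a suitable $K\geq H$.
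\end{claimproof}

By (c) and Lemma~\ref{lem:local}, partners lie in the same or neighbouring segments. A block of $\alpha_i$ in the middle of a segment has its partner, if any, in the same segment. We may assume $K\geq\log_2(3C^2)$. Fix a stage $s\leq n$ with $s>4K+1$ and $s\geq i$, and put $t=\lfloor s/2\rfloor$. Then $K<t$ and $t+K<s-K$.

All blocks from $V_{s,t}$ to $U_{s+1,0}$ have height at least $t$, and hence have partners. So from the anchor of $V_{s,t}$ to the end of the middle of $U_{s+1,0}$, consecutive blocks of $\alpha_i$ have consecutive partners. On this range the pairing shifts block numbers by a constant, which must be $\ell_s$. Together with Claim~\ref{clm:pair}(c), this gives the displayed inequality of the lemma. The next two claims give admissibility.

\begin{claim}
$\rho_s(i,j,\ell_s)\leq K$.
\end{claim}

\begin{claimproof}
The anchor $B$ of $W_{s,i}$ has weight $t$ in $\alpha_i$, by (C2). Its partner $B'$ lies in $W_{s,i}$ at offset $\ell_s$. Let $w'$ be the weight of $B'$, and let $z'$ and $z''$ be the centres of $B'$ and of the next block.

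The image of the mark of $B$ is a subinterval of $[z'-C-1,z''+C+1]$, and each of its points is within $2C$ of both colours. Such a point is within $2C$ of $z'$, of $z''$ or of the mark of $B'$. These three neighbourhoods are disjoint, so the image lies in one of them. Hence $2^{t+1}/C\leq2^{w'+1}+4C$, which gives $w'\geq t-K>0$. Now apply \eqref{eq:weight}.
\end{claimproof}

\begin{claim}
$|\ell_s-(2s+1)\ell_{s-1}|\leq K$.
\end{claim}

\begin{claimproof}
Call a block \emph{high} if it lies in one of the segments from $U_{s,0}$ to $V_{s,t}$ and has height at least $s-K$. The high blocks of a cell are consecutive and are at most $K$ blocks away from the peak. We first show the following, for either string.
\begin{quote}
$(*)$ If two high blocks lie in one cell and their partners are high, then the partners lie in one cell.
\end{quote}
Let the blocks be $A$ and $B$, in this order, with partners $A'$ and $B'$. A cell with two high blocks belongs to some $U_{s,u}$ with $u>s-K$ or to some $V_{s,u}$. Hence the cell of $A'$ belongs to some $U_{s,u}$ with $u\geq s-K>t$ or to some $V_{s,u}$ with $u\leq t$. In both cases it contains a block of height exactly $t$ after all its high blocks. If $B'$ were in a later cell, this block would have a partner between $A$ and $B$ of height at most $t+K<s-K$. But all blocks between $A$ and $B$ are high. This proves $(*)$.

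Now take the peaks $P_1,P_2$ of two consecutive cells of $\alpha_i$ in the range from the anchor of $U_{s,0}$ to the anchor of $V_{s,t}$. Their partners are high, and by $(*)$ they lie in different cells. Suppose that a further cell lay between these two. Its peak would have a high partner between $P_1$ and $P_2$, and thus in the cell of $P_1$ or of $P_2$. This contradicts $(*)$. So the partners of consecutive peaks lie in consecutive cells.

At the anchor of $U_{s,0}$, the shift in cell numbers is $\ell_{s-1}$. It is therefore still $\ell_{s-1}$ at the anchor of $V_{s,t}$. The partner of this anchor is a high block of $V_{s,t}$, where cells have $2s+1$ blocks. So the shift $\ell_s$ in block numbers differs from $(2s+1)\ell_{s-1}$ by at most $K$.
\end{claimproof}

The lemma follows for every $c$ that exceeds $4K+1$, $C$, $i$ and the threshold on stages.
\end{proof}

Lemmas~\ref{lem:align}, \ref{lem:real} and~\ref{lem:rigid} together give the following.

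\begin{corollary}\label{cor:code}
$\alpha_i\leq^X\alpha_j$ iff $X$ computes an infinite admissible sequence from $i$ to $j$.
\end{corollary}

\subsection{The Oracles That Compute Reductions}

A \emph{network} is a recursive sequence $(i_e,j_e,T_e)_{e\in\N}$, where $i_e,j_e\in\N$ and the $T_e$ are uniformly recursive trees. We view $e$ as a directed edge from $i_e$ to $j_e$, and call it \emph{$X$-passable} if $T_e$ has an $X$-recursive path. Walks may be empty. A network \emph{represents} a sequence of strings $(\alpha_i)$ if, for all $i$, $j$ and $X$,
\[
\alpha_i\leq^X\alpha_j\iff\text{some walk from $i$ to $j$ uses only $X$-passable edges.}
\]

\begin{theorem}\label{thm:universal}
Every uniformly recursive sequence of strings is represented by a network. Conversely, every network represents a uniformly recursive sequence of binary strings.
\end{theorem}

\begin{proof}
For the first statement, take for all $i,j,C$ an edge from $i$ to $j$ with tree $T(\alpha_i,\alpha_j,C)$, and recall that $\leq^X$ is a preorder.

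For the converse, replace each $T_e$ by the tree consisting of the prefixes of $1^e0$ and the nodes $1^e0\tau$ with $\tau\in T_e$. This does not affect passability. Let $\rho_s(i,j,\ell)$ be the least sum $e_1+\cdots+e_k$ over all walks $e_1,\ldots,e_k$ from $i$ to $j$ for which there are nodes $\tau_a\in T_{e_a}$ of length $|\sigma_s|$ with
\[
\ell=\val_s(\chi_{\tau_1}+\cdots+\chi_{\tau_k}).
\]
If there is no such walk, the value is $\infty$. This is a cost system: only finitely many walks have a given sum, walks can be concatenated, and $k\leq e_1+\cdots+e_k$. Let $(\alpha_i)$ be the associated strings. We apply Corollary~\ref{cor:code}.

Suppose that $e_1,\ldots,e_k$ is a walk from $i$ to $j$ and that each $T_{e_a}$ has an $X$-recursive path $Z_a$. Then the numbers $\val_s(\chi_{Z_1}+\cdots+\chi_{Z_k})$ form an $X$-recursive admissible sequence from $i$ to $j$.

Conversely, suppose that $X$ computes an infinite $c$-admissible sequence from $i$ to $j$, with digits $D$. For $m>c$, choose a walk and nodes witnessing $\rho_{n(m)}(i,j,\ell_{n(m)})\leq c$. By Lemma~\ref{lem:digits}, $D$ agrees with the corresponding sum $\chi_{\tau_1}+\cdots+\chi_{\tau_k}$ on all nodes of lengths $c+1,\ldots,m$. Consequently every node $\sigma$ with $|\sigma|>c$ and $D(\sigma)>0$ lies in some $T_e$ and has a child on which $D$ is positive.

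Now fix the witness for $m=c+1$. Each $\tau_a$ begins with $1^{e_a}0$ and satisfies $D(\tau_a)>0$. Starting from $\tau_a$, repeatedly move to the leftmost child on which $D$ is positive. Each node reached lies in some $T_e$, and its prefix $1^{e_a}0$ forces $e=e_a$. We obtain an $X$-recursive path of $T_{e_a}$. Thus all edges of this walk are $X$-passable.
\end{proof}

Put $\Spec(\alpha,\beta)=\{X:\alpha\leq^X\beta\}$. For a tree $T$, let $\Spec(T)$ be the class of oracles that compute a path of $T$.

\begin{corollary}\label{cor:spectra}
The pairs $(\Spec(\alpha,\beta),\Spec(\beta,\alpha))$ for recursive strings $\alpha,\beta$ are exactly the pairs $(\Spec(T),\Spec(T'))$ for recursive trees $T,T'$.
\end{corollary}

\begin{proof}
Given $T$ and $T'$, apply Theorem~\ref{thm:universal} to the network with edges $(1,2,T)$ and $(2,1,T')$ in which all other edges have finite trees.

For the other inclusion we use the grafting argument of Simpson's Embedding Lemma \cite{Sim07}. We may assume that $\alpha\leq_{qi}\beta$ and $\alpha\not\leq_{mqi}\beta$, since otherwise a finite or a full tree will do. Then some $T(\alpha,\beta,C_0)$ is infinite and has no recursive path, so its leaves form an infinite recursive set. For each $C$, attach $T(\alpha,\beta,C)$ above the $C$-th leaf. The resulting recursive tree $T$ satisfies $\Spec(T)=\Spec(\alpha,\beta)$. The pair $(\beta,\alpha)$ is treated in the same way.
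\end{proof}

\begin{corollary}\label{cor:preorders}
For preorders $R$ and $S$ on $\N$, the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is $\Sigma^0_3$, $S$ is $\Sigma^0_2$ and $R\subseteq S$;
\item there are uniformly recursive binary strings $\alpha_i$ such that, for all $i$ and $j$, $\alpha_i\leq_{mqi}\alpha_j$ iff $i\,R\,j$, and $\alpha_i\leq_{qi}\alpha_j$ iff $i\,S\,j$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(b)\Rightarrow(a)$: The relation $i\,S\,j$ says that some $T(\alpha_i,\alpha_j,C)$ is infinite, and $i\,R\,j$ says that one of these trees has a recursive path.

$(a)\Rightarrow(b)$: Take a recursive predicate $A$ such that $i\,S\,j$ iff $\exists a\,\forall x\,A(i,j,a,x)$. Take uniformly recursive sets $M_{i,j,b}\subseteq\N$ such that $i\,R\,j$ iff some $M_{i,j,b}$ is infinite. Let $T$ be an infinite recursive tree without recursive paths.

For each $(i,j,a,b)$, create an edge from $i$ to $j$. Its tree consists of the nodes $\tau$ such that $A(i,j,a,x)$ holds for all $x\leq|\tau|$ and all pieces obtained by cutting $\tau$ after each position in $M_{i,j,b}$ belong to $T$. This tree has a path iff $\forall x\,A(i,j,a,x)$. Suppose it has one. If $M_{i,j,b}$ is infinite, we get a recursive path by concatenating nodes of $T$ of the right lengths. If $M_{i,j,b}$ is finite, every path ends with a path of $T$ and so is not recursive.

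Thus some edge from $i$ to $j$ has a path iff $i\,S\,j$. Since $R\subseteq S$, some such edge has a recursive path iff $i\,R\,j$. As $R$ and $S$ are preorders, Theorem~\ref{thm:universal} gives (b).
\end{proof}

Taking $S=\N\times\N$, we see that every $\Sigma^0_3$ preorder reduces to $\leq_{mqi}$, in the sense of \cite{IMNN}, within a single qi-degree. In particular, $\leq_{mqi}$ is $\Sigma^0_3$-complete even on pairs of recursive strings that are promised to be qi-equivalent. There is a recursive partial order into which all countable partial orders embed \cite{Mos38}. Taking it as $R$, we obtain one qi-degree whose recursive mqi-degrees contain a copy of every countable partial order.

\subsection{The Number of mqi-Degrees Within a qi-Degree}

The preceding results control a given family of strings, but not the other recursive strings in the same qi-degree. We now control all of them.

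\begin{theorem}\label{thm:main}
For every $q\in\N$ there is a recursive binary string whose qi-degree contains exactly $q$ recursive mqi-degrees. If $\beta$ and $\gamma$ are recursive strings from two different ones of these mqi-degrees, then $\beta\leq^X\gamma$ iff $X$ has PA degree.
\end{theorem}

\begin{proof}
We first outline the argument. Reductions from $\alpha_i$ to $\alpha_j$ will correspond to flows of total $j-i$ modulo $q$ through a tree. Given a recursive $\gamma\equiv_{qi}\alpha_1$, we can compute longer and longer finite alignments between $\gamma$ and $\alpha_1$, but these need not fit together. Their discrepancies are flows, and we show that they can be cancelled recursively by flows with one common total. This total determines the $\alpha_j$ to which $\gamma$ is recursively equivalent.

Let $T$ consist of the nodes $\tau$ such that, for all $e\leq|\tau|$, the computation $\Psi_e(e)$ does not halt with output $\tau(e)$ within $|\tau|$ steps. An oracle computes a path of $T$ iff it has PA degree. Call a node \emph{live} if it lies on a path of $T$, and \emph{dead} otherwise. By K\"onig's lemma, a node is dead iff for some $k$ at least its length it has no extension of length $k$ in $T$. So the set of dead nodes is r.e.

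Every r.e.\ set of live nodes is finite (cf.\ \cite{CKWW}). Indeed, given an infinite one, we could output on input $e$ the $e$-th bit of the first enumerated node of length at least $e$. This would be a recursive path of $T$.

All congruences below are modulo $q$. A \emph{$(c,m)$-flow} is a function $d$ from the nodes of length at most $m$ to the integers in $[-c,c]$ such that
\begin{description}
\item[(F1)] $d(\sigma)\equiv0$ if $\sigma\notin T$;
\item[(F2)] $d(\sigma)\equiv d(\sigma0)+d(\sigma1)$ if $|\sigma|<m$;
\item[(F3)] for each length, at most $c$ nodes of that length have $d(\sigma)\not\equiv0$.
\end{description}
Its \emph{total} is the residue of its value at the empty node.

Let $\rho_s(i,j,\ell)$ be the least $c$ such that $\ell=\val_s(d)$ for some $(c,|\sigma_s|)$-flow $d$ of total $j-i$, or $\infty$ if there is none. The sum of a $(c,m)$-flow and a $(c',m)$-flow is a $(c+c',m)$-flow, so $\rho$ is a cost system. Moreover, $\rho_s(j,i,-\ell)=\rho_s(i,j,\ell)$. If $d$ is a $(c,m)$-flow of total $j-i$ with $1\leq c\leq n(m)$, then $(\val_s(d))_{c\leq s\leq n(m)}$ is $c$-admissible from $i$ to $j$, and its negative is $c$-admissible from $j$ to $i$. Let $\alpha_1,\ldots,\alpha_q$ be the first $q$ strings associated with $\rho$.

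\begin{claim}\label{clm:pa}
For distinct $i,j\leq q$, we have $\alpha_i\leq^X\alpha_j$ iff $X$ has PA degree.
\end{claim}

\begin{claimproof}
We use Corollary~\ref{cor:code}. If $Z$ is a path of $T$, then $(j-i)\chi_Z$ restricts to a $(q,m)$-flow of total $j-i$ for every $m$. So $Z$ computes an infinite admissible sequence from $i$ to $j$.

Conversely, let $D$ be the digits of an infinite $c$-admissible sequence from $i$ to $j$. By Lemma~\ref{lem:digits}, for every $m>c$ the function $D$ agrees on lengths $c+1,\ldots,m$ with a flow of total $j-i\not\equiv0$. By (F2), some node of length $c+1$ has $D\not\equiv0$, and every node of length greater than $c$ with $D\not\equiv0$ has a child with the same property. These nodes lie in $T$ by (F1). So $D$ computes a path of $T$.
\end{claimproof}

Thus $\alpha_1,\ldots,\alpha_q$ lie in one qi-degree and in $q$ different mqi-degrees. It remains to show that every recursive $\gamma\equiv_{qi}\alpha_1$ is mqi-equivalent to one of them. Fix such a $\gamma$, and write $p_s$ for $p^1_s$. The notation $y\approx y'$ means that $|y-y'|$ is bounded by a constant depending only on $q$ and on the total alignments $g$ and $f$ chosen next.

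\proofsubparagraph{Finite alignments.}
Take total alignments $g$ from $\alpha_1$ to $\gamma$ and $f$ from $\gamma$ to $\alpha_1$. They need not be recursive. By Lemma~\ref{lem:rigid}, the leads of $fg$ are admissible from $1$ to $1$ from some stage on. So are their negatives. Let $\theta$ be the alignment given by Lemma~\ref{lem:real} for the negatives. Then $\theta fg(p_s(0))\approx p_s(0)$. After replacing $f$ by $\theta f$, we may therefore assume that $fg$ has lead $0$ after all large stages.

Let $f$ and $g$ be $C$-alignments. Take $c$ as in Lemma~\ref{lem:rigid} for $2C^2$ and $i=1$, so large that $fg$ has lead $0$ after every stage $s\geq c$. Let $L_m$ be the endpoint of stage $n(m)+1$ in $\alpha_1$. Fix $m_0>c+q$, large enough for Claim~\ref{clm:disc} below. For each $m\geq m_0$, search for
\begin{itemize}
\item a $C$-alignment $g_m$ from $\alpha_1$ to $\gamma$ on $[0,L_m]$ that agrees with $g$ on $[0,L_{m_0}]$, and
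\item a $C$-alignment $f_m$ from $\gamma$ to $\alpha_1$ on $[0,CL_m+C]$ that agrees with $f$ on $[0,CL_{m_0}+C]$,
\end{itemize}
such that $f_mg_m$ has lead $0$ after the stages $c,\ldots,n(m)$. The search uses only finitely much information about $f$ and $g$. It succeeds because their restrictions qualify. So the sequences $(g_m)$ and $(f_m)$ are recursive.

For $m_0\leq m\leq k$, the map $f_kg_m$ is a $2C^2$-alignment on $[0,L_m]$. Let $\delta_s(m,k)$, for $c\leq s\leq n(m)$, be its leads. They are $c$-admissible from $1$ to $1$, and they vanish if $s\leq n(m_0)$ or $k=m$. Let $D_{m,k}$ be their digit function, extended by $0$ on $\sigma_1,\ldots,\sigma_c$. Then $\val_s(D_{m,k})=\delta_s(m,k)$.

\begin{claim}\label{clm:disc}
If $m_0$ is large enough, the following hold for $m_0\leq m\leq k\leq l$.
\begin{enumerate}[(a)]
\item $g_m(p_s(x))\approx g_k(p_s(x+\delta_s(m,k)))$ for $c\leq s\leq n(m)$ and $|x|\leq(s-c)Q_s$.
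\item $D_{m,l}=D_{m,k}+D_{k,l}$ on the nodes of length at most $m$.
\item $D_{m,k}$ is a $(c,m)$-flow of total $0$.
\end{enumerate}
\end{claim}

\begin{claimproof}
(a) Write $\delta=\delta_s(m,k)$. By (C3), $|x+\delta|\leq sQ_s$. Lemma~\ref{lem:rigid}, applied to $f_kg_m$ and to $f_kg_k$, gives
\[
f_kg_m(p_s(x))\approx p_s(x+\delta)\approx f_kg_k(p_s(x+\delta)).
\]
Now use that $f_k$ shrinks distances by a factor of at most $C$.

(b) Put $x=0$ in (a), apply $f_l$ and use Lemma~\ref{lem:rigid} again. This gives
\[
p_s(\delta_s(m,l))\approx p_s(\delta_s(m,k)+\delta_s(k,l)),
\]
with a bound that does not depend on $m_0$. Distinct centres in $U_{s+1,0}$ are more than $2^s$ apart. So if $m_0$ is large enough, then $\delta_s(m,l)=\delta_s(m,k)+\delta_s(k,l)$ for $n(m_0)<s\leq n(m)$. For smaller $s$ all three terms vanish. Passing to digits proves (b).

(c) By admissibility, $\delta_{n(m)}(m,k)=\val_{n(m)}(d)$ for some $(c,m)$-flow $d$ of total $0$. By Lemma~\ref{lem:digits}, $d$ agrees with $D_{m,k}$ on lengths $m_0,\ldots,m$. The function $D_{m,k}$ vanishes on all nodes of length at most $m_0$. By (F2), $d\equiv0$ on these nodes as well. Hence $D_{m,k}\equiv d$ everywhere. Since $|D_{m,k}|\leq c$, it is a $(c,m)$-flow of total $0$.
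\end{claimproof}

\proofsubparagraph{Cancelling the discrepancies.}
The next claim is where we use that no infinite r.e.\ set consists of live nodes.

\begin{claim}\label{clm:cancel}
There are $j\in\{1,\ldots,q\}$, a recursive sequence $m_1<m_2<\cdots$ above $m_0$, and uniformly recursive $(c+q,m_\nu)$-flows $d_\nu$ of total $j-1$ such that, for all $\nu\geq1$,
\[
d_\nu=D_{m_\nu,m_{\nu+1}}+d_{\nu+1}\quad\text{on the nodes of length at most }m_\nu .
\]
\end{claim}

\begin{claimproof}
Let $\sigma$ be a dead node of length $m\geq m_0$. Choose $k\geq m$ such that $\sigma$ has no extension of length $k$ in $T$. By (F1) and (F2), $D_{k,l}(\sigma)\equiv0$ for all $l\geq k$. So by Claim~\ref{clm:disc}(b), the residue of $D_{m,k}(\sigma)$ does not depend on the choice of $k$. Call this residue $u_m(\sigma)\in\{0,\ldots,q-1\}$. For live nodes of length $m$ put $u_m(\sigma)=0$. Extend $u_m$ to shorter nodes by (F2), again with values in $\{0,\ldots,q-1\}$.

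One $k$ serves for all dead nodes of length $m$. Hence at most $c$ nodes of length $m$ have $u_m\neq0$, and the same follows for shorter lengths. If $\sigma\notin T$ has length $m$, we may take $k=m$, which gives $u_m(\sigma)=0$. Thus $u_m$ is a $(c+q,m)$-flow.

The nonzero values of $u_m$ at length $m$ can be enumerated uniformly in $m$. Let $a\leq c$ be the largest number such that there are exactly $a$ of them for infinitely many $m$. For all large $m$ there are at most $a$, so once $a$ of them have appeared we know $u_m$ completely. By dovetailing we find a recursive sequence $m_1<m_2<\cdots$ for which the $u_{m_\nu}$ are uniformly recursive.

For nodes $\sigma$ of length $m_\nu$, consider the congruence
\begin{equation}\label{eq:cong}
u_{m_\nu}(\sigma)\equiv D_{m_\nu,m_{\nu+1}}(\sigma)+u_{m_{\nu+1}}(\sigma).
\end{equation}
It holds if $\sigma$ is dead. To see this, choose $l\geq m_{\nu+1}$ such that $\sigma$ has no extension of length $l$ in $T$. Then $u_{m_\nu}(\sigma)\equiv D_{m_\nu,l}(\sigma)$. Summing over the extensions of $\sigma$ of length $m_{\nu+1}$, which are all dead, gives $u_{m_{\nu+1}}(\sigma)\equiv D_{m_{\nu+1},l}(\sigma)$. Now Claim~\ref{clm:disc}(b) yields \eqref{eq:cong}.

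The nodes at which \eqref{eq:cong} fails therefore form an r.e.\ set of live nodes, and this set is finite. After discarding finitely many $m_\nu$, we may assume that it is empty. By (F2), the congruence then holds for all nodes of length at most $m_\nu$. At the empty node it says that all $u_{m_\nu}$ have the same total, which we write as $j-1$.

It remains to turn \eqref{eq:cong} into an equality of bounded integers. For $|\sigma|\leq m_\nu$, let $\mu\geq1$ be least with $|\sigma|\leq m_\mu$, and put
\[
d_\nu(\sigma)=u_{m_\mu}(\sigma)-D_{m_\mu,m_\nu}(\sigma).
\]
Then $|d_\nu|\leq c+q$, and the required equality follows from Claim~\ref{clm:disc}(b). We have $d_\mu(\sigma)=u_{m_\mu}(\sigma)$, so induction on $\nu$ using \eqref{eq:cong} gives $d_\nu\equiv u_{m_\nu}$. Hence $d_\nu$ is a $(c+q,m_\nu)$-flow of total $j-1$.
\end{claimproof}

\begin{claim}\label{clm:equiv}
$\gamma\equiv_{mqi}\alpha_j$.
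\end{claim}

\begin{claimproof}
Write $n_\nu=n(m_\nu)$. Apply Lemma~\ref{lem:real} to the sequence $(\val_s(d_\nu))_{c+q\leq s\leq n_\nu}$ and to its negative. We obtain alignments $\theta_\nu$ from $\alpha_1$ to $\alpha_j$ and $\theta'_\nu$ from $\alpha_j$ to $\alpha_1$, uniformly recursive and with a constant independent of $\nu$. Put
\[
x_\nu=p^j_{n_\nu}(0),\qquad v_\nu=\val_{n_\nu}(d_\nu),\qquad v'_\nu=\val_{n_\nu}(d_{\nu+1}).
\]
Then $|v_\nu|,|v'_\nu|\leq(c+q)Q_{n_\nu}$. By Claim~\ref{clm:cancel}, $v_\nu=\delta_{n_\nu}(m_\nu,m_{\nu+1})+v'_\nu$. We discard finitely many $\nu$ where necessary in what follows.

Let $G_\nu=g_{m_\nu}\theta'_\nu$ on $[0,x_\nu]$, and put $y_\nu=G_\nu(x_\nu)$. By Claim~\ref{clm:disc}(a),
\[
y_\nu=g_{m_\nu}(p_{n_\nu}(-v_\nu))\approx g_{m_{\nu+1}}(p_{n_\nu}(-v'_\nu))=G_{\nu+1}(x_\nu).
\]
The $G_\nu$ are alignments with a common constant, and $x_{\nu+1}-x_\nu\to\infty$. So Lemma~\ref{lem:align}(b) gives $\alpha_j\leq_{mqi}\gamma$. It also follows that $y_{\nu+1}-y_\nu\to\infty$.

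Since each $f_mg_m$ has lead $0$, the last display and Lemma~\ref{lem:rigid} give
\[
f_{m_\nu}(y_\nu)\approx p_{n_\nu}(-v_\nu),\qquad f_{m_{\nu+1}}(y_\nu)\approx p_{n_\nu}(-v'_\nu).
\]
The domain of $\theta_\nu$ reaches $p_{n_\nu}(n_\nu Q_{n_\nu})$, whose distance from the first of these points tends to infinity. Hence the maps $F_\nu=\theta_\nu f_{m_\nu}$ on $[0,y_\nu]$ are alignments from $\gamma$ to $\alpha_j$ with a common constant. They satisfy
\[
F_\nu(y_\nu)\approx\theta_\nu(p_{n_\nu}(-v_\nu))=x_\nu=\theta_{\nu+1}(p_{n_\nu}(-v'_\nu))\approx F_{\nu+1}(y_\nu).
\]
A second application of Lemma~\ref{lem:align}(b) gives $\gamma\leq_{mqi}\alpha_j$.
\end{claimproof}

By Claims~\ref{clm:pa} and~\ref{clm:equiv}, the recursive mqi-degrees in the qi-degree of $\alpha_1$ are exactly those of $\alpha_1,\ldots,\alpha_q$, and these are distinct. The assertion about oracles follows from Claim~\ref{clm:pa}, since composing with recursive reductions does not affect $\leq^X$.
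\end{proof}

\section{Conclusions and Future Investigations}

The present paper showed that quasi-isometric reducibility differs from its recursive counterpart even between strings with the same large-scale geometry. The patterns of oracles that compute reductions within a uniformly recursive family are exactly those given by networks of recursive trees. The number of recursive mqi-degrees in the qi-degree of a recursive string takes every value in $\{1,2,\ldots,\aleph_0\}$.

Two questions remain open. First, the $q$ degrees in Theorem~\ref{thm:main} are pairwise incomparable. We do not know whether a qi-degree with finitely many recursive mqi-degrees can contain two distinct comparable ones. Second, our tests can simulate arbitrary computations. We do not know whether $\leq_{qi}$ and $\leq_{mqi}$ also differ on the automatic colourings studied in \cite{CGJLSW}.

\begin{thebibliography}{99}

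\bibitem{CGJLSW}
K.~F. Celine, Z.~Gao, S.~Jain, R.~Lou, F.~Stephan and G.~Wu.
Quasi-isometric reductions between infinite strings.
In \emph{MFCS 2024}, LIPIcs 306, 37:1--37:16, 2024. Full version: arXiv:2407.14105.

\bibitem{CKWW}
D.~Cenzer, T.~Kihara, R.~Weber and G.~Wu.
Immunity and non-cupping for closed sets.
\emph{Tbilisi Mathematical Journal}, 2:77--94, 2009.

\bibitem{Gon80}
S.~S. Goncharov.
Problem of the number of non-self-equivalent constructivizations.
\emph{Algebra and Logic}, 19:401--414, 1980.

\bibitem{Gon82}
S.~S. Goncharov.
Limiting equivalent constructivizations.
\emph{Trudy Instituta Matematiki} (Novosibirsk), 2:4--12, 1982.

\bibitem{IMNN}
E.~Ianovski, R.~Miller, K.~M. Ng and A.~Nies.
Complexity of equivalence relations and preorders from computability theory.
\emph{Journal of Symbolic Logic}, 79:859--881, 2014.

\bibitem{JS72}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
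\emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem{KT17}
B.~Khoussainov and T.~Takisaka.
Large scale geometries of infinite strings.
In \emph{LICS 2017}. arXiv:1908.03800.

\bibitem{KT22}
B.~Khoussainov and T.~Takisaka.
Infinite strings and their large scale properties.
\emph{Journal of Symbolic Logic}, 87:585--625, 2022.

\bibitem{Lou19}
R.~Lou.
Bachelor's thesis, National University of Singapore, 2019. Cited after \cite{CGJLSW}.

\bibitem{Mos38}
A.~Mostowski.
\"Uber gewisse universelle Relationen.
\emph{Annales de la Soci\'et\'e Polonaise de Math\'ematique}, 17:117--118, 1938.

\bibitem{Odi89}
P.~Odifreddi.
\emph{Classical Recursion Theory}. North-Holland, 1989.

\bibitem{Sim07}
S.~G. Simpson.
An extension of the recursively enumerable Turing degrees.
\emph{Journal of the London Mathematical Society}, 75:287--297, 2007.

\end{thebibliography}

\end{document}
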